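\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[CR orbits in complex hyperbolic spaces]
{A short classification of the CR orbits\\ of subgroups of $AN$\\ in complex hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the classification, due to D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'azquez and P\'erez-Barral, of the CR orbits of subgroups of the solvable Iwasawa group of a complex hyperbolic space. Their congruence classes are read off from a criterion that holds for all connected subgroups of that group.
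\end{abstract}

\maketitle

\section{Introduction}

A submanifold of a K\"ahler manifold is CR, in the sense of Bejancu~\cite{Bejancu}, when its tangent bundle is the orthogonal sum of a complex and a totally real subbundle. Real hypersurfaces, complex submanifolds and Lagrangian submanifolds all have this property.

In the complex hyperbolic space $\C H^n$, the homogeneous members of these three classes were first studied separately. Berndt and Tamaru~\cite{BT} classified the hypersurfaces, and Di Scala, Ishi and Loi~\cite{DIL} showed that the complex ones are totally geodesic. Hashinaga and Kajigaya~\cite{HK} found the Lagrangian orbits of subgroups of the solvable Iwasawa group. D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'azquez and P\'erez-Barral~\cite{DDP} then determined all CR orbits of such subgroups, together with their congruence classes. More recent work treats the subgroups that are Ricci solitons~\cite{CS} and the minimal homogeneous submanifolds~\cite{CD}.
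\medskip

The aim of this note is a simpler proof of the results of~\cite{DDP}. To state them, let $n\geq 2$ and let $KAN$ be an Iwasawa decomposition of $\mathsf{SU}(1,n)$, where $K$ fixes $o\in\C H^n$. The Lie algebra of $AN$ is $\g{a}\oplus\g{n}$, with $\g{a}=\R B$, $\g{n}=\g{g}_\alpha\oplus\g{g}_{2\alpha}$, $\g{g}_\alpha\cong\C^{n-1}$ and $\g{g}_{2\alpha}=\R Z$. Here $B$ and $Z=JB$ are unit vectors, and $J$ is the complex structure. Throughout, $\g{c}$ and $\g{r}$ are mutually orthogonal subspaces of $\g{g}_\alpha$, the first complex and the second totally real. We write $\ominus$ for orthogonal complements.

\begin{theoremA}
Let $M$ be an orbit of a connected Lie subgroup of $AN$. Then $M$ is CR precisely when it is congruent to some $H\cdot g(o)$, where $H=\Exp(\g{h})$ and the pair $(\g{h},g)$ belongs to the following list.
\begin{enumerate}[\rm (i)]
\item $\g{h}=\g{r}$, $g\in\Exp((\g{a}\oplus\g{n})\ominus\g{r})$. Every $H$-orbit is totally real, and the $H$-orbits subfoliate a foliation by horospheres.
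\item $\g{h}=\g{c}\oplus\g{r}\oplus\g{g}_{2\alpha}$, $g\in\Exp(\g{a}\oplus(\g{g}_\alpha\ominus(\g{c}\oplus\g{r})))$. The $H$-orbits are all CR and mutually congruent, and they subfoliate a foliation by horospheres.
\item $\g{h}=\g{a}\oplus\g{r}$, $g\in\Exp((\g{g}_\alpha\ominus\C\g{r})\oplus\g{g}_{2\alpha})$. Each CR orbit of $H$ is totally real and lies at constant distance from a totally geodesic $\R H^k$, $k=1+\dim\g{r}$.
\item $\g{h}=\g{a}\oplus\g{c}\oplus\g{r}\oplus\g{g}_{2\alpha}$, $g\in\Exp(J\g{r})$. The CR orbits of $H$ form a homogeneous polar foliation of a totally geodesic $\C H^k$, $k=1+\dim_\C\g{c}+\dim\g{r}$. Exactly one leaf is minimal, namely the Berndt--Br\"uck submanifold $H\cdot o$.
\end{enumerate}
\end{theoremA}

For the congruence problem, put $\rho(t)=(e^t-1)/t$, with $\rho(0)=1$, and set $\g{c}=0$ in types (i) and (iii).

\begin{theoremB}
Two orbits $H_i\cdot g_i(o)$, $i=1,2$, from the list of Theorem~A are congruent exactly when they have the same type, $\dim\g{c}_1=\dim\g{c}_2$, $\dim\g{r}_1=\dim\g{r}_2$, and the condition for their type holds:
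\begin{enumerate}[\rm (i)]
\item $\rho(-b_1/2)\|T_1\|=\rho(-b_2/2)\|T_2\|$, where $g_i=\Exp(b_iB+JT_i+W_i+y_iZ)$;
\item no further condition;
\item $\|W_1\|=\|W_2\|$ and $|y_1|=|y_2|$, where $g_i=\Exp(W_i+y_iZ)$;
\item $\|T_1\|=\|T_2\|$, where $g_i=\Exp(JT_i)$.
\end{enumerate}
Here $T_i\in\g{r}_i$, $W_i\in\g{g}_\alpha\ominus\C\g{r}_i$ and $b_i,y_i\in\R$.
\end{theoremB}

Condition (i) corrects the one stated in the arXiv version of~\cite{DDP}; see Remark~\ref{rem:rho}.

\begin{corollaryC}
Let $I_k=\{1,\dots,k\}$ and $I_{k,l}=\{(i,j)\in\mathbb{Z}^2:k\leq i\leq j\leq l\}$. Apart from points and $\C H^n$ itself, the CR orbits of connected Lie subgroups of $AN$ are parametrized up to congruence by
\begin{multline*}
\bigl(I_{n-1}\times[0,\infty)\bigr)\sqcup I_{0,n-1}
\sqcup\bigl([0,\infty)\sqcup(I_{n-1}\times[0,\infty)^2)\bigr)\\
\sqcup\bigl(I_{n-1}\sqcup(I_{1,n-1}\times[0,\infty))\bigr).
\end{multline*}
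\end{corollaryC}

The only earlier proof that we know is the one in~\cite{DDP}. It finds the CR subalgebras up to conjugacy, constructs a slice for each resulting action, and tests the orbits through the slice. The orbits are then told apart by computing the norms of their mean curvatures and, in type (iii), of their second fundamental forms, and by proving that the resulting functions are injective.

We keep the reduction to subalgebras used in~\cite{HK,DDP} and replace the rest by two arguments. First, we list the CR subalgebras themselves, rather than their conjugacy classes. A CR subalgebra that does not contain $Z$ is totally real, by a single bracket. If it contains $Z$, its shape is found by projecting $JZ$ onto it. The resulting list is already that of Theorem~A. Second, we show that two congruent orbits of connected subgroups of $AN$, CR or not, are congruent by an isometry that preserves the fixed point of $AN$ at infinity. Theorem~B thereby becomes linear algebra, and no curvature invariant enters its proof.

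Several ingredients have precedents. Lemma~\ref{lemma:CR} is a classical characterization of the CR condition~\cite{YK}, and the appearance of the K\"ahler form in the bracket~\eqref{eq:bracket} is the basic feature of normal $j$-algebras~\cite{PS}. Similar normal forms of subalgebras, and the distinction according to whether they contain $Z$, occur in~\cite{CS}. For subalgebras containing $\g{a}\oplus\g{g}_{2\alpha}$ the congruence problem was solved in~\cite{DDS}. Limit points at infinity are used in~\cite{DDP} for the orbits of $A$, and our transitivity argument is of a kind familiar for boundaries of Heintze groups~\cite{Cornulier}. The geometry of the examples in (iv) is known from~\cite{BB,BD,DDK}; we verify directly the properties that we state.

Section~\ref{sec:prelim} collects the textbook facts on $\C H^n$ that we use. Theorem~A is proved in Section~\ref{sec:A}, and Theorem~B and Corollary~C in Section~\ref{sec:B}.

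\section{Preliminaries}\label{sec:prelim}

\subsection{CR submanifolds}\hfill

Let $V$ be a real subspace of a complex Euclidean space, whose real inner product is $\langle\cdot,\cdot\rangle$. We call $V$ complex if $JV=V$, totally real if $JV\perp V$, and CR if it is the orthogonal sum of a complex and a totally real subspace. An orbit of a group of holomorphic isometries is a CR submanifold if and only if one of its tangent spaces is CR. For $v\in V$, let $P_Vv$ be the orthogonal projection of $Jv$ onto $V$.

\begin{lemma}\label{lemma:CR}
The subspace $V$ is CR if and only if $J(\im P_V)\subset V$. Its complex and totally real summands are then $\im P_V$ and $\ker P_V$, respectively.
\end{lemma}

\begin{proof}
If $V$ is CR, then $P_V$ equals $J$ on the complex summand and vanishes on the other one. Conversely, $P_V$ is always skew-adjoint, so $V$ is the orthogonal sum of $\im P_V$ and the totally real subspace $\ker P_V$. If $J(\im P_V)\subset V$, then $J=P_V$ on $\im P_V$, which is therefore complex.
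\end{proof}

\subsection{The complex hyperbolic space}\hfill

The structural facts recalled here can be found in~\cite[Chapter~4]{BTV} and~\cite{Goldman}. We normalize the holomorphic sectional curvature to be $-1$. Every isometry of $\C H^n$ is holomorphic or antiholomorphic, so congruence preserves the CR condition. The differentials of the isometries fixing $o$ are exactly the unitary and the antiunitary maps of $T_o\C H^n$, that is, the orthogonal maps $f$ with $fJ=\pm Jf$.

The action of $AN$ on $\C H^n$ is simply transitive. It identifies $\C H^n$ with $AN$, endowed with a left-invariant K\"ahler structure, and $T_o\C H^n$ with $\g{a}\oplus\g{n}$. The Lie exponential $\Exp\colon\g{a}\oplus\g{n}\to AN$ is a diffeomorphism, and it maps each subalgebra onto the corresponding connected subgroup. The sum $\R B\oplus\g{g}_\alpha\oplus\R Z$ is orthogonal, $\g{g}_\alpha$ is complex, and for $U,V\in\g{g}_\alpha$,
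\[
[B,U]=\tfrac12U,\qquad [B,Z]=Z,\qquad [U,V]=\langle JU,V\rangle Z,\qquad [U,Z]=0.
\]
Equivalently, for $\xi=aB+U+uZ$ and $\eta=bB+V+vZ$,
\begin{equation}\label{eq:bracket}
[\xi,\eta]=\tfrac12(aV-bU)+\langle J\xi,\eta\rangle Z.
\end{equation}

Let $g=\Exp(bB+X+yZ)$, with $X\in\g{g}_\alpha$. The map $\ad(bB+X+yZ)$ sends $U$ to $\frac b2U+\langle JX,U\rangle Z$ and $Z$ to $bZ$. Exponentiating the negative of this triangular $2\times2$ matrix gives
\begin{equation}\label{eq:Ad}
\Ad(g^{-1})U=e^{-b/2}\bigl(U-\rho(-b/2)\langle JX,U\rangle Z\bigr),\qquad \Ad(g^{-1})Z=e^{-b}Z.
\end{equation}
Since $\ad(X+yZ)^2B=0$, we also have
\begin{equation}\label{eq:AdB}
\Ad(g^{-1})B=B+\tfrac12X+yZ\qquad\text{if } b=0.
\end{equation}

For left-invariant fields the Koszul formula reads $\langle\bar\nabla_\xi\xi,\eta\rangle=\langle[\eta,\xi],\xi\rangle$. With $\xi$ as in~\eqref{eq:bracket}, this gives
\begin{equation}\label{eq:nabla}
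\bar\nabla_\xi\xi=\tfrac12(\|U\|^2B-aU)-uJ\xi.
\end{equation}
In particular, $\Exp(\g{a}\oplus\g{r})\cdot o$ and $\Exp(\g{a}\oplus\g{c}\oplus\g{g}_{2\alpha})\cdot o$ are totally geodesic. They are a real and a complex hyperbolic subspace, respectively.

Put $a_t=\Exp((\log t)B)$, $t>0$. These elements form the group $A$, and they are the transvections along the geodesic $A\cdot o$. The endpoint $x=\lim_{t\to\infty}a_t(o)$ in the ideal boundary $\C H^n(\infty)$ is fixed by $AN$, and the $N$-orbits are the horospheres centered at $x$. Isometries extend to homeomorphisms of the closed ball $\C H^n\cup\C H^n(\infty)$. Finally, the \emph{horospherical coordinates} $(m,t)\mapsto ma_t(o)$ extend to a homeomorphism
\[
N\times[0,\infty)\longrightarrow\bigl(\C H^n\cup\C H^n(\infty)\bigr)\setminus\{x\}.
\]
In these coordinates, $l(m,t)=(lm,t)$ for $l\in N$, and $a_s(m,t)=(a_sma_s^{-1},st)$.

\section{Proof of Theorem~A}\label{sec:A}

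Let $H\subset AN$ be a connected Lie subgroup with Lie algebra $\g{h}$, and let $g\in AN$. The isometry $g^{-1}$ carries $H\cdot g(o)$ to $g^{-1}Hg\cdot o$, whose tangent space at $o$ is the subalgebra $\Ad(g^{-1})\g{h}$. We therefore look for the subalgebras that are CR subspaces.

\begin{proposition}\label{prop:list}
A Lie subalgebra $\g{m}$ of $\g{a}\oplus\g{n}$ is CR if and only if it has one of the following forms:
\begin{enumerate}[\rm (i)]
\item $\{S+\langle T,S\rangle Z:S\in\g{r}\}$, with $T\in\g{r}$;
\item $\g{c}\oplus\g{r}\oplus\g{g}_{2\alpha}$;
\item $\R(B+W+yZ)\oplus\g{r}$, with $W\in\g{g}_\alpha\ominus\C\g{r}$ and $y\in\R$;
\item $\R(B+JT)\oplus\g{c}\oplus\g{r}\oplus\g{g}_{2\alpha}$, with $T\in\g{r}$.
\end{enumerate}
The type and the data $(\g{c},\g{r},T,W,y)$, where absent entries are taken to be zero, are determined by $\g{m}$.
\end{proposition}

\begin{proof}
Assume that $\g{m}$ is CR.

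Case (a): $Z\notin\g{m}$. A complex line in $\g{m}$ would meet the hyperplane $\g{n}$ in some $\xi=U+uZ\neq0$. By~\eqref{eq:bracket}, $\g{m}$ would then contain
\[
[\xi,J\xi]-\tfrac u2\,\xi=\bigl(\|U\|^2+\tfrac12u^2\bigr)Z,
\]
which is impossible. So $\g{m}$ is totally real.

If $\g{m}\subset\g{n}$, then $\g{m}$ is the graph of a linear form on its projection $\g{r}$ to $\g{g}_\alpha$. This projection is totally real because $\langle JU,V\rangle=\langle J(U+uZ),V+vZ\rangle$, and we obtain (i). Otherwise, put $\g{r}=\g{m}\cap\g{n}$ and let $\xi=B+W+yZ$, $W\in\g{g}_\alpha$, span $\g{m}\ominus\g{r}$. For $V+vZ\in\g{r}$, formula~\eqref{eq:bracket} gives $V=2[\xi,V+vZ]\in\g{m}$, so $v=0$. Thus $\g{r}\subset\g{g}_\alpha$. As $\xi$ is orthogonal to $\g{r}$ and to $J\g{r}$, so is $W$, and we obtain (iii).

Case (b): $Z\in\g{m}$. Put $\g{w}=\g{m}\cap\g{g}_\alpha$. If $\g{m}\subset\g{n}$, then $\g{m}=\g{w}\oplus\g{g}_{2\alpha}$, and we set $T=0$. Otherwise there is $T\in\g{g}_\alpha$ with
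\[
\g{m}=\R(B+JT)\oplus\g{w}\oplus\g{g}_{2\alpha},\qquad JT\perp\g{w}.
\]
The projection of $JZ=-B$ onto $\g{m}$ is then a nonzero multiple of $B+JT$. Lemma~\ref{lemma:CR} yields $Z-T=J(B+JT)\in\g{m}$, so $T\in\g{w}$.

In either situation $T\in\ker P_{\g{w}}$. If $U\in\g{w}\ominus\R T$, then $JU$ is orthogonal to $B+JT$ and to $Z$, whence $JP_{\g{w}}U=JP_{\g{m}}U\in\g{g}_\alpha\cap\g{m}=\g{w}$. By Lemma~\ref{lemma:CR}, $\g{w}=\g{c}\oplus\g{r}$ is CR and $T\in\g{r}$. We obtain (ii) or (iv).

Conversely, (i) and (iii) are totally real. The subspaces (ii) and (iv) contain the complex subspaces $\g{c}$ and $\C(B+JT)\oplus\g{c}$, respectively, with orthogonal complements inside the totally real subspace $\g{r}\oplus\g{g}_{2\alpha}$.

As for uniqueness, the type records whether $Z\in\g{m}$ and whether $\g{m}\subset\g{n}$. The projection of $\g{m}\cap\g{n}$ to $\g{g}_\alpha$ is $\g{c}\oplus\g{r}$, which determines $\g{c}$ and $\g{r}$. In (i) the graph determines $T$, and in (iii) and (iv) the first summand is $\g{m}\ominus(\g{m}\cap\g{n})$.
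\end{proof}

\begin{proof}[Proof of Theorem~A]
Take a pair $(\g{h},g)$ from Theorem~A, and write $g$ as in Theorem~B. By~\eqref{eq:bracket}, $\g{h}$ is a subalgebra, and \eqref{eq:Ad} and~\eqref{eq:AdB} give
\begin{equation}\label{eq:table}
\Ad(g^{-1})\g{h}=
\begin{cases}
\{S+\langle\rho(-b/2)T,S\rangle Z:S\in\g{r}\}&\text{in type (i)},\\
\g{c}\oplus\g{r}\oplus\g{g}_{2\alpha}&\text{in type (ii)},\\
\R(B+\frac12W+yZ)\oplus\g{r}&\text{in type (iii)},\\
\R(B+\frac12JT)\oplus\g{c}\oplus\g{r}\oplus\g{g}_{2\alpha}&\text{in type (iv)}.
\end{cases}
\end{equation}
These are exactly the subalgebras of Proposition~\ref{prop:list}. This proves the classification, and only the descriptions of the examples remain to be checked.

(i) and (ii): For every $g\in AN$, formula~\eqref{eq:Ad} shows that $\Ad(g^{-1})\g{h}$ lies in the totally real subspace $\g{r}\oplus\g{g}_{2\alpha}$ in type (i), and equals $\g{h}$ in type (ii). Since $H\subset N$, its orbits foliate each horosphere centered at $x$.

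In the other two types, $H$ contains $A$ and $\Exp(\g{c}\oplus\g{r})$. Hence each $H$-orbit contains a point $g(o)$ with $g=\Exp(X+yZ)$ and $X\in\g{g}_\alpha\ominus(\g{c}\oplus\g{r})$. Put $\g{m}=\Ad(g^{-1})\g{h}$.

(iii): Here $Z\notin\g{m}$ and $\g{m}\not\subset\g{n}$. If $\g{m}$ is CR, Proposition~\ref{prop:list} says that it is totally real and that $\g{m}\cap\g{n}\subset\g{g}_\alpha$. By~\eqref{eq:Ad} this inclusion means $X\perp J\g{r}$, so the CR orbits of $H$ are just the listed ones. The distance to the totally geodesic $H\cdot o=\R H^k$ is an $H$-invariant function.

(iv): Here $\g{m}=\R(B+\frac12X)\oplus\g{c}\oplus\g{r}\oplus\g{g}_{2\alpha}$, which is CR if and only if $X\in J\g{r}$. So the CR orbits are those contained in the totally geodesic $\C H^k=\Exp(\g{h}\oplus J\g{r})\cdot o$.

By~\eqref{eq:nabla}, $\bar\nabla_ZZ=B$, and $\bar\nabla_\xi\xi=\frac12(B-\langle\xi,B\rangle\xi)$ for unit vectors $\xi\perp Z$. The trace of the second fundamental form of $\Exp(\g{m})\cdot o$ is therefore $\frac12(1+\dim\g{m})$ times the normal component of $B$. It vanishes exactly when $X=0$, so $H\cdot o$ is the unique minimal leaf.

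For polarity we need a totally geodesic submanifold of $\C H^k$ that meets all leaves, and always orthogonally. Let $Q=\Exp(\g{a}\oplus J\g{r})$. Every leaf meets the real hyperbolic space $Q\cdot o$, on which $A$ acts by translations along $A\cdot o$. The hyperplane $\Sigma$ of $Q\cdot o$ perpendicular to this axis at $o$ meets every $A$-orbit in $Q\cdot o$, and does so orthogonally. In particular, it meets every leaf. At $q(o)\in\Sigma$, $q\in Q$, the tangent space of the leaf is
\[
q_*\Ad(q^{-1})\g{h}=q_*\Ad(q^{-1})\g{a}\oplus q_*(\g{c}\oplus\g{r}\oplus\g{g}_{2\alpha}).
\]
The first summand is tangent to the $A$-orbit and the second is normal to $Q\cdot o$. Both are thus normal to $\Sigma$.
\end{proof}

\section{Proof of Theorem~B}\label{sec:B}

For $M\subset\C H^n$, let $M(\infty)$ be the set of points of $\C H^n(\infty)$ in the closure of $M$.

\begin{lemma}\label{lemma:infinity}
Let $M$ be an orbit of a nontrivial connected Lie subgroup $H$ of $AN$. Then $x\in M(\infty)$, and $M(\infty)\setminus\{x\}$ is empty or a single $H$-orbit. If $M(\infty)$ has exactly two points, some isometry of $\C H^n$ preserves $M$ and interchanges them.
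\end{lemma}

\begin{proof}
We use horospherical coordinates. If $H\subset N$, then $M=Hm\times\{t\}$ is closed and noncompact in $N\times[0,\infty)$, so $M(\infty)=\{x\}$.

Otherwise, by~\eqref{eq:AdB}, we may move $M$ and conjugate $H$ by an element of $N$ so that $B\in\g{h}$. Then $H=LA$, where $L=\Exp(\g{h}\cap\g{n})$ is closed in $N$, and for some $m\in N$,
\[
M=H\cdot(m,1)=\{(l\,a_tma_t^{-1},t):l\in L,\ t>0\}.
\]
Since $a_tma_t^{-1}$ tends to the identity as $t\to0$, we get $M(\infty)=(L\times\{0\})\cup\{x\}$. The set $L\times\{0\}$ is an $H$-orbit.

If $M(\infty)$ has two points, then $H=A$, and these points are the ends of $A\cdot o$. Choose $p\in M$ whose nearest point on $A\cdot o$ is $o$. Then $p=\exp_o(v)$ with $v\perp B$, where $\exp$ is the Riemannian exponential. The span of $v$ and $Z$ is totally real, so some antiunitary map fixes both vectors. This map sends $B=-JZ$ to $-B$. The corresponding isometry fixes $p$ and reverses $A\cdot o$. It therefore normalizes the group $A$ of transvections along this geodesic, and so preserves $M=A\cdot p$.
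\end{proof}

\begin{proposition}\label{prop:congruence}
Let $\g{m}_1$ and $\g{m}_2$ be any Lie subalgebras of $\g{a}\oplus\g{n}$. The orbits $M_i=\Exp(\g{m}_i)\cdot o$ are congruent if and only if there is a unitary or antiunitary map $f$ of $\g{a}\oplus\g{n}$ with $fB=B$ and $f\g{m}_1=\g{m}_2$.
\end{proposition}

\begin{proof}
Let $f$ be such a map, with $fJ=\varepsilon Jf$, $\varepsilon=\pm1$. Then $fZ=\varepsilon Z$ and $f\g{g}_\alpha=\g{g}_\alpha$, so $f$ preserves the bracket~\eqref{eq:bracket}. It integrates to an isometric automorphism of $AN\cong\C H^n$ that carries $M_1$ to $M_2$.

Conversely, let $\phi$ be an isometry with $\phi(M_1)=M_2$; we may assume $\g{m}_i\neq0$. By Lemma~\ref{lemma:infinity}, both $x$ and $x'=\phi(x)$ lie in $M_2(\infty)$. We claim that some isometry preserving $M_2$ sends $x'$ to $x$. Suppose that $x'\neq x$. If $M_2(\infty)=\{x,x'\}$, the claim is the last part of the lemma. Otherwise take a third point $x''\in M_2(\infty)$. The groups $\Exp(\g{m}_2)$ and $\phi\Exp(\g{m}_1)\phi^{-1}$ both preserve $M_2$, and they are transitive on $M_2(\infty)\setminus\{x\}$ and on $M_2(\infty)\setminus\{x'\}$, respectively. The first one moves $x'$ to $x''$ and the second one moves $x''$ to $x$, which proves the claim.

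We may thus assume $\phi(x)=x$. Composing with an element of $\Exp(\g{m}_2)$, we arrange that $\phi(o)=o$ as well. Now $\phi$ fixes the ray from $o$ to $x$, so its differential $f$ at $o$ fixes $B$. It also maps $T_oM_1=\g{m}_1$ onto $T_oM_2=\g{m}_2$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
An orthogonal map $f$ with $fB=B$ and $fJ=\varepsilon Jf$ sends the CR subalgebra with data $(\g{c},\g{r},T,W,y)$ in Proposition~\ref{prop:list} to the one of the same type with data $(f\g{c},f\g{r},\varepsilon fT,fW,\varepsilon y)$. By Proposition~\ref{prop:congruence}, the type and the numbers
\begin{equation}\label{eq:invariants}
\dim\g{c},\qquad\dim\g{r},\qquad\|T\|,\qquad\|W\|,\qquad|y|
\end{equation}
are therefore congruence invariants of the orbit through $o$.

Suppose that they agree for $\g{m}_1$ and $\g{m}_2$, and pick $\varepsilon=\pm1$ with $y_2=\varepsilon y_1$. For $i=1,2$, form a unitary basis of $\g{a}\oplus\g{n}$ from $B$, a unitary basis of $\g{c}_i$, an orthonormal basis of $\g{r}_i$ and a unitary basis of $\g{g}_\alpha\ominus(\g{c}_i\oplus\C\g{r}_i)$. Since the norms agree, we can do this so that $\varepsilon T_1$ and $W_1$ have the same coordinates in the first basis as $T_2$ and $W_2$ have in the second. Let $f$ take the first basis to the second, complex linearly if $\varepsilon=1$ and antilinearly if $\varepsilon=-1$. Then $f\g{m}_1=\g{m}_2$, and the orbits are congruent.

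So the type and~\eqref{eq:invariants} form a complete set of invariants. Reading them off from~\eqref{eq:table} gives the conditions of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~C]
Put $i=\dim\g{r}$ and $j=n-1-\dim_\C\g{c}$, so that $0\leq i\leq j\leq n-1$. We list the values taken by~\eqref{eq:invariants}. Type (i) gives $i\in I_{n-1}$ and $\|T\|$, since $i=0$ corresponds to a point. Type (ii) gives $(i,j)\in I_{0,n-1}$. Type (iii) gives $|y|$ alone if $i=n-1$, and $(\|W\|,|y|)$ if $i+1\in I_{n-1}$. In type (iv) with $i=0$ we get $j\in I_{n-1}$, since $j=0$ corresponds to $\C H^n$. With $i\geq1$ we get $(i,j)\in I_{1,n-1}$ and $\|T\|$.
\end{proof}

\begin{remark}\label{rem:rho}
In the arXiv version of~\cite{DDP}, the condition in Theorem~B(i) reads $\rho(b_2/2)\|T_1\|=\rho(b_1/2)\|T_2\|$; we have not compared it with the journal text. To see that it must be changed, take $0\neq T\in\g{r}$, $g_1=\Exp(2B+JT)$ and $g_2=\Exp(\rho(-1)JT)$. By~\eqref{eq:Ad}, $\Ad(g_1^{-1})\g{r}=\Ad(g_2^{-1})\g{r}$, so $g_2g_1^{-1}$ maps the first orbit onto the second. That condition would require $\rho(1)\rho(-1)=1$, whereas $\rho(1)\rho(-1)=e+e^{-1}-2>1$.
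\end{remark}

\end{document}
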